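\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Gauss and Cauchy profiles in a selection-mutation equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calsina, Cuadrado, Desvillettes and Raoul showed that an asexual population subject to selection, competition and house of cards mutations of small rate $\eps$ is first close to a Gaussian profile and later close to a Cauchy profile. We give short and elementary proofs of both theorems. The main observation is that, for the underlying linear equation, the solution minus its mass times the equilibrium profile solves a conservative equation, so that its $L^1$ norm cannot increase. The resulting estimates are stronger than the original ones, and they locate the change of profile at times of order $\eps^{-2}$.
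\end{abstract}

\maketitle

\section{Introduction}

\subsection{The selection-mutation-competition model}

Selection concentrates a population around its best trait, while mutations spread it out again. A classical model of this balance is Kingman's \emph{house of cards} \cite{Kingman}, in which a mutant draws its trait from a fixed law. When mutations are rare and the fitness has a quadratic maximum, the equilibria are close to Cauchy distributions \cite{BB,CCDR13}. Calsina, Cuadrado, Desvillettes and Raoul \cite{CCDR} described how such an equilibrium is reached, for the equation
\begin{equation}\label{model}
\partial_t f(t,x)=\Big(1-\eps-x^2-\int_I f(t,y)\,dy\Big)f(t,x)+\eps\,\gamma(x)\int_I f(t,y)\,dy,\qquad f(0,\cdot)=f_0 .
\end{equation}
Here $f$ is the density of individuals with trait $x$ in an open interval $I\ni0$, bounded or not, and $\eps\in(0,1)$ is the mutation rate. The law $\gamma$ of the mutants is a probability density on $I$. Unless otherwise stated, it is strictly positive, bounded and $C^1$, with bounded derivative. We write $\|\cdot\|$ for the norm of $L^1(I)$, and we extend functions on $I$ by zero when needed.

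The rest of this section presents the method and the statements. Section~\ref{sec:large} deals with the Cauchy regime and Section~\ref{sec:small} with the Gaussian regime.

\subsection{Asymptotic regimes and idea of the proof}

Two profiles are involved.
\begin{itemize}
\item \emph{For large times, a Cauchy profile.} It is shown in \cite{CCDR} that, for $t\gg\eps^{-4}$ up to a logarithm, $f$ is close to
\[
\Gamma_2(x)=\frac{\eps\gamma(0)}{(\gamma(0)\pi\eps)^2+x^2}.
\]
The proof uses the spectral theory of positive semigroups and estimates on an inverse Laplace transform.
\item \emph{For intermediate times, a Gaussian profile.} For $1\ll t\ll\eps^{-2/3}$, a separate analysis in \cite{CCDR} shows that $f$ is close to
\[
\Gamma_1(t,x)=\frac{f_0(x)\,\sqrt t\,e^{-x^2t}}{f_0(0)\sqrt\pi}.
\]
\end{itemize}

As in \cite{CCDR}, we write $f$ as the solution $u$ of a linear equation divided by a function of time. Let $\psi$ be the equilibrium profile of mass one. We show that $z=u-\psi\int_I u$ satisfies
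\[
\partial_t z=-x^2z+\psi\int_I y^2z(t,y)\,dy .
\]
This equation only moves mass around, so $z$ stays bounded in $L^1$. Meanwhile the mass of $u$ grows exponentially, and the quotient of the two gives the convergence, with the optimal rate.

The closest later work we know is that of Cloez and Gabriel \cite{CG}. For the linear equation they obtain the optimal rate in the norm weighted by the adjoint eigenfunction. They do so by passing to a conservative jump equation, whose exponential ergodicity they prove by coupling. Their norm is equivalent to the $L^1$ norm only when $I$ is bounded, and then not uniformly in $\eps$. Their corresponding nonlinear result concerns the replicator equation with bounded fitness. Our bound on $z$ can be read as their weighted estimate for a time derivative of the solution (Remark~\ref{rem:CG}). Working with $z$ removes the weight, the ergodic theorem and the coupling. What remains is the familiar $L^1$ contraction of a conservative equation, the simplest of the entropy inequalities of \cite{MMP}. The renewal equation for the mass, which we use in the Gaussian regime, is a standard tool for Kingman's model; see for instance \cite{DM}. The proofs below rely on no result from these papers.

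\subsection{Statements of the results}

The function $s\mapsto\eps\int_I\frac{\gamma(x)}{s+x^2}\,dx$ decreases continuously from $+\infty$ to $0$ on $(0,\infty)$, and it is smaller than $\eps/s$. It therefore takes the value $1$ at a unique point $\alpha=\alpha_\eps\in(0,\eps)$. We set
\begin{equation}\label{defs}
\lambda=1-\eps+\alpha<1,\qquad \psi(x)=\frac{\eps\gamma(x)}{\alpha+x^2},\qquad \theta(x)=\frac{\alpha}{\alpha+x^2}\in(0,1],
\end{equation}
so that $\int_I\psi=1$. These $\lambda$ and $\psi$ are the dominant eigenvalue $\lambda_\eps$ and the eigenvector $\psi_\eps$ in \cite{CCDR} of the operator $A_\eps v=(1-\eps-x^2)v+\eps\gamma\int_Iv$, and $\theta$ is the adjoint eigenvector used there.

A \emph{mild solution} of \eqref{model} is a continuous $L^1(I)$-valued function satisfying the variation of constants formula for the semigroup of multiplication by $e^{-x^2t}$. As usual, moving bounded linear terms into the generator does not change this notion.

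\begin{theorem}\label{thm:large}
Let $f_0\in L^1(I)$ be nonnegative and not a.e.\ zero. Then \eqref{model} has a unique global mild solution. There is $\eps_0>0$, depending only on $\gamma$, such that for $\eps<\eps_0$ and $t\ge0$,
\begin{equation}\label{main}
\|f(t)-\lambda\psi\|\le\frac{1+23\|f_0\|}{\min(1,p)}\,e^{-\alpha t},\qquad\text{where } p=\int_I\theta f_0 .
\end{equation}
In particular $\|f(t)-\lambda\psi\|\le K\eps^{-2}e^{-\alpha t}$, with $K$ independent of $\eps$ and $t$.
\end{theorem}

\begin{corollary}\label{cor:large}
As $\eps\to0$ we have $\alpha=(\gamma(0)\pi\eps)^2+O(\eps^3\ln\frac1\eps)$. Under the hypotheses of Theorem~\ref{thm:large}, for $\eps$ small and $t\ge0$,
\[
\|f(t)-\Gamma_2\|\le K\eps^{-2}e^{-\alpha t}+\tilde K\eps\ln\tfrac1\eps,
\]
where $\tilde K$ depends only on $\gamma$.
\end{corollary}

\begin{theorem}\label{thm:small}
Let $\gamma$ be any bounded probability density on $I$. Let $f_0\in L^1(I)\cap W^{1,\infty}(I)$ be nonnegative, with $f_0(0)>0$. Then for all $\eps\in(0,1)$ and $t>0$,
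\begin{equation}\label{gauss}
\|f(t)-\Gamma_1(t)\|\le C\Big(\frac1{\sqrt t}+\eps\sqrt t\Big).
\end{equation}
The constant $C$ depends only on upper bounds for $\|\gamma\|_\infty$, $\|f_0\|$ and $\|f_0\|_{W^{1,\infty}}$, and on positive lower bounds for $f_0(0)$ and $\operatorname{dist}(0,\R\setminus I)$.
\end{theorem}

\begin{corollary}\label{cor:small}
Under the hypotheses of Theorem~\ref{thm:small}, $\|f(t)-\Gamma_1(t)\|\le 2C\eta$ whenever $\eta>0$ and $\eta^{-2}\le t\le\eta^2\eps^{-2}$. If the hypotheses of Theorem~\ref{thm:large} hold as well, then for $\eps$ small and $t\ge0$,
\[
\|f(t)-\lambda\psi\|\le C'e^{-\alpha t},
\]
with $C'$ independent of $\eps$ and $t$.
\end{corollary}

For such data the population is thus Gaussian for $1\ll t\ll\eps^{-2}$ and Cauchy for $t\gg\eps^{-2}$.

\begin{remark}\label{rem:compare}
The explicit bounds in Theorems 1.1 and 1.2 of \cite{CCDR} are $K\eps^{-\hat K/\eps^2}e^{-\alpha t/2}$ and $C(t^{-1/2}+\eps t^{3/2}e^{C\eps t})$. They follow at once from ours, and so do the two corollaries there. Two details of the printed statements are not correct in general, and we have adjusted them.
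\begin{itemize}
\item[(i)] The estimate $\|f(t)-\lambda\psi\|\le C_\eps e^{-\rho t}$ is stated in \cite{CCDR} for every $\rho<(\gamma(0)\pi\eps)^2$, while the argument there gives it for $\rho<\alpha$. Theorem~\ref{thm:large} gives it for every $\rho\le\alpha$. This includes $\rho=\sigma(\gamma(0)\pi\eps)^2$ for any fixed $\sigma<1$ and small $\eps$. It is exactly the range in which the estimate holds for all data, and $\alpha$ can be smaller than $(\gamma(0)\pi\eps)^2$ (Remark~\ref{rem:sharp}).
\item[(ii)] The Gaussian profile is normalized in \cite{CCDR} by $\int_Ie^{-y^2}dy$ instead of $\sqrt\pi$. The two agree if $I=\R$, and otherwise $\sqrt\pi$ is the correct constant (Remark~\ref{rem:norm}).
\end{itemize}
\end{remark}

\section{Proof of Theorem \ref{thm:large} and of Corollary \ref{cor:large}}\label{sec:large}

From now on $n=\|f_0\|$ and $\beta=1-\eps$, so that $\lambda=\alpha+\beta$.

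\subsection{Reduction to a linear equation}\label{sub:red}

In this subsection $\gamma$ may be any probability density. Let
\[
g(t)=\int_If_0(x)e^{-x^2t}\,dx,\qquad k(t)=\int_I\gamma(x)e^{-x^2t}\,dx,
\]
and let $*$ denote convolution on $[0,t]$. Since $g$ and $k$ are bounded, continuous and nonnegative, successive approximations give a continuous solution $m\ge0$ of $m=g+\eps\,k*m$. Define
\begin{equation}\label{uD}
u(t,x)=f_0(x)e^{-x^2t}+\eps\gamma(x)\int_0^te^{-x^2(t-s)}m(s)\,ds,\qquad
D(t)=e^{-\beta t}+\int_0^te^{-\beta(t-s)}m(s)\,ds .
\end{equation}
Then $u\ge0$ is continuous with values in $L^1(I)$, its mass is $\int_Iu=m$, and
\begin{equation}\label{lin}
\partial_tu=-x^2u+\eps\gamma m,\qquad D'=m-\beta D .
\end{equation}
By the quotient rule $f=u/D$ satisfies \eqref{model} for each $x$, so it is a global mild solution. Uniqueness follows from Gronwall's lemma, because the terms of \eqref{model} other than $-x^2f$ are Lipschitz on bounded subsets of $L^1(I)$.

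Integrating the equation for $u$ in time and then over $I$ gives, by Tonelli's theorem,
\begin{equation}\label{mass}
m(t)+\int_0^t\!\!\int_Ix^2u\,dx\,ds=n+\eps\int_0^tm(s)\,ds .
\end{equation}
Hence $x^2u$ and $\partial_tu$ are integrable on $(0,t)\times I$ for every $t$, and $m$ is locally absolutely continuous. Also $x^2\psi\le\eps\gamma$ is integrable, whenever $\psi$ is defined. By Fubini's theorem this justifies the differentiations under the integral sign below, which hold for a.e.\ $t$.

\subsection{Study of the linear equation}

\begin{proposition}\label{prop:key}
Let $z=u-m\psi$. For all $t\ge0$,
\[
\|z(t)\|\le2n\qquad\text{and}\qquad\int_I\theta\,u(t)=p\,e^{\alpha t}.
\]
\end{proposition}

\begin{proof}
Since $\eps\gamma=(\alpha+x^2)\psi$, equation \eqref{lin} gives
\[
\partial_tz=-x^2z+(\alpha m-m')\psi .
\]
We integrate over $I$. As $\int_Iz=0$ and $\int_I\psi=1$, we find $\alpha m-m'=\int_Ix^2z$. Multiplying the equation by the sign of $z$ and integrating again, we get
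\[
\frac d{dt}\|z\|\le-\int_Ix^2|z|+\Big|\int_Ix^2z\Big|\le0 .
\]
Thus $\|z(t)\|\le\|f_0-n\psi\|\le2n$. For the second claim, $x^2\theta=\alpha(1-\theta)$ and $\eps\gamma\theta=\alpha\psi$, so
\[
\frac d{dt}\int_I\theta u=-\alpha\int_I(1-\theta)u+\alpha m=\alpha\int_I\theta u .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:alpha}
Let $\kappa=\int_I\theta\psi$. As $\eps\to0$, we have $\sqrt\alpha/\eps\to\gamma(0)\pi$ and $\kappa\to1/2$.
\end{lemma}

\begin{proof}
As in \cite{CCDR}, substitute $x=\sqrt\alpha\,y$. The relations $\int_I\psi=1$ and $\int_I\theta\psi=\kappa$ become
\begin{equation}\label{scale}
\frac{\sqrt\alpha}\eps=\int_\R\frac{\gamma(\sqrt\alpha\,y)}{1+y^2}\,dy,\qquad
\kappa\,\frac{\sqrt\alpha}\eps=\int_\R\frac{\gamma(\sqrt\alpha\,y)}{(1+y^2)^2}\,dy .
\end{equation}
Since $\alpha<\eps$, these integrals tend to $\gamma(0)\pi$ and $\gamma(0)\pi/2$ by dominated convergence.
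\end{proof}

\subsection{Large time behavior of the nonlinear equation}

We now prove \eqref{main}. Choose $\eps_0\le1/2$ so that $\kappa\ge1/3$ and $\sqrt\alpha\ge\gamma(0)\eps$ for $\eps<\eps_0$. Put $c=p/\kappa\le3n$. We compare both $m$ and $\lambda D$ with $ce^{\alpha t}$, by setting
\[
q=m-ce^{\alpha t},\qquad R=\lambda D-ce^{\alpha t}.
\]
By Proposition~\ref{prop:key}, $\kappa q=-\int_I\theta z$, and so $|q|\le6n$. By \eqref{lin}, $R'=-\beta R+\lambda q$ with $R(0)=\lambda-c$. Since $\lambda/\beta\le2$, this gives $|R|\le1+3n+12n$. Therefore
\begin{equation}\label{num}
\|u-\lambda D\psi\|=\|z+(q-R)\psi\|\le1+23n .
\end{equation}
On the other hand $m\ge\int_I\theta u=pe^{\alpha t}$ and $\lambda<1$, so \eqref{uD} yields
\begin{equation}\label{den}
D(t)\ge e^{-\beta t}+\frac p\lambda\big(e^{\alpha t}-e^{-\beta t}\big)\ge\min(1,p)\,e^{\alpha t}.
\end{equation}
Dividing \eqref{num} by \eqref{den} gives \eqref{main}. Finally, since $\alpha<1$,
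\[
p\ge\alpha\int_I\frac{f_0(x)}{1+x^2}\,dx\ge\eps^2\gamma(0)^2\int_I\frac{f_0(x)}{1+x^2}\,dx,
\]
which gives the bound $K\eps^{-2}e^{-\alpha t}$. Theorem~\ref{thm:large} is proved.\qed

\subsection{Proof of Corollary \ref{cor:large}}

Let $\tilde\psi(x)=\eps\gamma(0)/(\alpha+x^2)$ on $\R$. We have $|\gamma(x)-\gamma(0)|\le C\min(|x|,1)$ on $\R$, with $C$ depending only on $\gamma$. Hence, by Lemma~\ref{lem:alpha},
\[
\delta:=\|\psi-\tilde\psi\|_{L^1(\R)}\le C\eps\int_\R\frac{\min(|x|,1)}{\alpha+x^2}\,dx\le C\eps\Big(\ln\Big(1+\frac1\alpha\Big)+2\Big)=O\Big(\eps\ln\frac1\eps\Big).
\]
Both $\psi$ and $\Gamma_2$ have integral $1$ over $\R$, and $\tilde\psi-\Gamma_2$ has constant sign. Thus
\[
\|\tilde\psi-\Gamma_2\|_{L^1(\R)}=\Big|\frac{\gamma(0)\pi\eps}{\sqrt\alpha}-1\Big|=\Big|\int_\R(\tilde\psi-\psi)\Big|\le\delta .
\]
This gives the expansion of $\alpha$. It also gives $\|\lambda\psi-\Gamma_2\|\le(1-\lambda)+2\delta\le\eps+2\delta$, and we conclude with Theorem~\ref{thm:large}.\qed

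\medskip

The next two remarks are not needed for the proofs.

\begin{remark}\label{rem:sharp}
The exponent $\alpha$ cannot be improved. Take $[-d,d]\subset I$ and $f_0=\gamma\mathbf 1_{(0,d)}$, and put $h=(f-\lambda\psi)/\gamma$. By \eqref{uD}, $h(t,x)-h(t,-x)=e^{-x^2t}/D(t)$ for $0<x<d$. Since $\lambda D=ce^{\alpha t}+R$ with $R$ bounded, there is $c_\eps>0$ such that
\[
\|f(t)-\lambda\psi\|\ge\frac{\min_{[-d,d]}\gamma}{D(t)}\int_0^de^{-x^2t}\,dx\ge c_\eps\,\frac{e^{-\alpha t}}{\sqrt t}\qquad(t\ge1).
\]
Moreover, if $\gamma$ attains its maximum at $0$, then \eqref{scale} shows that $\alpha<(\gamma(0)\pi\eps)^2$ for every $\eps$.
\end{remark}

\begin{remark}\label{rem:CG}
By \eqref{lin}, $\partial_t(e^{-\alpha t}u)=-e^{-\alpha t}(\alpha+x^2)z$. The monotonicity of $\|z\|$ therefore says that this derivative decays like $e^{-\alpha t}$ in $L^1(\theta\,dx)$, which is the norm used in \cite[Theorem 1.1(1)(a)]{CG}.
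\end{remark}

\section{Proof of Theorem \ref{thm:small} and of Corollary \ref{cor:small}}\label{sec:small}

We keep the notation of Subsection~\ref{sub:red}. The letter $C$ denotes positive constants that depend only on the quantities listed in Theorem~\ref{thm:small}. We set
\[
a=f_0(0)\sqrt\pi,\qquad G=\max(1,\|\gamma\|_\infty),\qquad T=\frac1{16\pi G^2\eps^2}.
\]

\subsection{Preliminary bounds}

By \eqref{mass}, $m'\le\eps m$. Hence $N=\|f\|=m/D$ satisfies $N'\le N(1-N)$, and
\begin{equation}\label{N}
\|f(t)\|\le\max(1,n).
\end{equation}
Next, $|f_0(x)-f_0(0)|\le C|x|$ on $\R$. Computing Gaussian integrals, we get
\begin{equation}\label{gk}
k(t)\le G\sqrt{\pi/t},\qquad g(t)\le\|f_0\|_\infty\sqrt{\pi/t},\qquad\Big|g(t)-\frac a{\sqrt t}\Big|\le\frac Ct .
\end{equation}
By \eqref{uD}, the mass of the mutants is $w(t):=\|u(t)-f_0e^{-x^2t}\|=m(t)-g(t)$, and it solves
\[
w=\eps\,k*g+\eps\,k*w .
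\]
Since $\int_0^t\frac{ds}{\sqrt{s(t-s)}}=\pi$, the bounds \eqref{gk} give $k*g\le C$. They also give $\eps\int_0^Tk\le2\eps G\sqrt{\pi T}=\frac12$. Thus $\max_{[0,T]}w\le C\eps+\frac12\max_{[0,T]}w$, that is,
\begin{equation}\label{w}
w(t)\le C\eps\qquad(0\le t\le T).
\end{equation}

\subsection{Estimation of $D(t)$}

Let $1\le t\le T$, which forces $\eps<1/2$. For $0\le s\le t$ we have
\[
\Big|m(t-s)-\frac a{\sqrt t}\Big|\le C\Big(\eps+\frac{1+s}t\Big).
\]
Indeed, for $s\le t/2$ this follows from \eqref{gk}, \eqref{w} and $(t-s)^{-1/2}-t^{-1/2}\le Cs/t$. For $s>t/2$ the left side is at most $n+C\eps+a$, while $s/t>1/2$.

We insert this bound in $D(t)=e^{-\beta t}+\int_0^te^{-\beta s}m(t-s)\,ds$. Since $e^{-\beta t}\le2/t$ and $\big|\int_0^te^{-\beta s}ds-1\big|\le C(\eps+1/t)$, we obtain
\begin{equation}\label{D}
\Big|D(t)-\frac a{\sqrt t}\Big|\le C\Big(\eps+\frac1t\Big)\qquad(1\le t\le T).
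\end{equation}

\subsection{End of the proof of Theorem \ref{thm:small}}

Because $u=Df$, we can write
\[
f-\Gamma_1=\frac{\sqrt t}a\Big[\big(u-f_0e^{-x^2t}\big)+\Big(\frac a{\sqrt t}-D\Big)f\Big].
\]
For $1\le t\le T$, estimate \eqref{gauss} now follows from \eqref{N}, \eqref{w} and \eqref{D}. For all other $t>0$ we have $t^{-1/2}+\eps\sqrt t\ge1/(4G\sqrt\pi)$, whereas $\|f(t)\|+\|\Gamma_1(t)\|\le C$ by \eqref{N} and \eqref{gk}. So \eqref{gauss} holds for these $t$ too.\qed

\begin{remark}\label{rem:norm}
Take $t=\eps^{-1/2}$ and let $\eps\to0$. Then $\|f-\Gamma_1\|\to0$, and $\|\Gamma_1\|\to1$ by \eqref{gk}. The error bound of \cite{CCDR} also tends to $0$ at these times. It therefore cannot hold for any other constant multiple of $\Gamma_1$.
\end{remark}

\subsection{Proof of Corollary \ref{cor:small}}

The first claim is immediate from \eqref{gauss}. For the second, let $\eps$ be small, and let $C$ also depend on $\gamma$. By \eqref{D}, $D(T)\le C\eps$. Since $\theta\ge1/2$ on $[-\sqrt\alpha,\sqrt\alpha]$ and $f_0(0)>0$, Lemma~\ref{lem:alpha} gives $p\ge\eps/C$. Hence, by Proposition~\ref{prop:key},
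\[
\int_I\theta f(T)=\frac{p\,e^{\alpha T}}{D(T)}\ge\frac1C .
\]
We apply \eqref{main} with initial datum $f(T)$. In view of \eqref{N}, this gives $\|f(t)-\lambda\psi\|\le Ce^{-\alpha(t-T)}$ for $t\ge T$. The same bound holds for $t\le T$ by \eqref{N} alone. As $\alpha T\le C$ by Lemma~\ref{lem:alpha}, the proof is complete.\qed

\end{document}
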